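\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\head}[1]{\medskip\noindent{\bf #1 }\nopagebreak}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\tQ}{\widetilde{\mathcal Q}}
\newcommand{\cG}{\mathcal G}
\newcommand{\ML}{\mathcal{ML}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title{Simple Closed Geodesics with Prime Intersection Numbers.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\beta_1,\dots,\beta_t$ be simple closed curves on a closed hyperbolic surface of genus $g$. We count the simple closed geodesics of a given topological type and length at most $L$ whose intersection numbers with all the $\beta_j$ are prime. Their number is $(\kappa+o(1))L^{6g-6}/(\log L)^t$, and $\kappa$ vanishes only when there is a congruence obstruction. More generally, we extend the theorem of Green, Tao and Ziegler on linear forms in primes to every mapping class group orbit of primitive multicurves.
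\end{abstract}

\section{Introduction.}

On a torus, simple closed curves correspond to primitive vectors of $\Z^2$ up to sign, and the intersection number with a fixed curve is the absolute value of a linear form. To ask how often several intersection numbers are prime at once is therefore a case of the Hardy-Littlewood problem solved by Green, Tao and Ziegler \cite{GT,GTZ}. In higher genus, $\Z^2$ is replaced by the set of integral multicurves, and the primitive vectors by an orbit of the mapping class group $\Mod$.

Mirzakhani \cite{Mi1} proved that each such orbit has a positive density:

\begin{theorem}\label{thm:mirz}
Let $X$ be a closed hyperbolic surface of genus $g$, and let $\alpha_0$ be a multicurve. Then, as $L\to\infty$,
\[
s_X(L,\alpha_0):=|\{\alpha\in\Mod\cdot\alpha_0:\ \ell_X(\alpha)\le L\}|\sim c(\alpha_0)B(X)L^{6g-6},
\]
where $B(X)$ is the Thurston measure of $\{\ell_X\le1\}$ and $c(\alpha_0)>0$.
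\end{theorem}

In this paper we prove that the Hardy-Littlewood asymptotics hold on these orbits (Theorems~\ref{thm:main} and~\ref{thm:forms}). The problem of finding primes in an orbit was posed by Bourgain, Gamburd and Sarnak \cite{BGS} for groups of affine maps, where their sieve produces almost primes. Here the action is only piecewise linear, and to our knowledge no asymptotic formula was known even for one intersection number.

The points we count have density zero, so they are not detected by Theorem~\ref{thm:mirz}, by its effective form \cite{EMM}, or by the equidistribution theorems of \cite{ES,DGZZ}. One can apply \cite{GT,GTZ} to a family obtained from one curve by Dehn twists along a pants decomposition, but such a family contains only $O(L^{3g-3})$ curves of length at most $L$.

\subsection{Multicurves and train tracks.}

Let $S$ be a closed oriented surface of genus $g\ge2$, and put $d=6g-6$. A \emph{multicurve} is a nonempty sum of disjoint, non-isotopic, essential simple closed curves with positive integer weights. It is \emph{primitive} if the weights have no common factor. Its \emph{type} is its $\Mod$-orbit. We identify measured laminations with measured foliations, and write $\ML$ for this space and $i(\cdot,\cdot)$ for the geometric intersection number; see \cite{FLP,PH}.

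Let $\tau$ be a complete train track, that is, a trivalent birecurrent track whose complementary regions are triangles. The solutions of the switch conditions form a vector space of dimension $d$. We identify it with $\R^d$ so that the integer solutions form $\Z^d$. The cone $V(\tau)$ of positive solutions is an open subset of $\ML$, its integer points are multicurves, and Lebesgue measure on it is the Thurston measure.

A system $\Psi=(\psi_1,\dots,\psi_t)$ of affine forms $\Z^d\to\Z$ has \emph{finite complexity} if the linear parts $\dot\psi_j$ are nonzero and pairwise non-proportional.

\subsection{Statement of results.}

Let $\alpha_0$ be a primitive multicurve, for instance a simple closed curve. Let $\beta_1,\dots,\beta_t$, $t\ge1$, be pairwise non-isotopic essential simple closed curves; they may intersect. Put
\[
\pi_X(L)=|\{\alpha\in\Mod\cdot\alpha_0:\ \ell_X(\alpha)\le L,\ \text{every } i(\alpha,\beta_j)\text{ is prime}\}|.
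\]

\begin{theorem}[Prime Intersection Asymptotics]\label{thm:main}
There is a constant $\kappa\ge0$, depending on $X$, $\alpha_0$ and the $\beta_j$, such that as $L\to\infty$,
\[
\pi_X(L)=(\kappa+o(1))\frac{L^{6g-6}}{(\log L)^t}.
\]
We have $\kappa>0$ if and only if there is an $\alpha\in\Mod\cdot\alpha_0$ for which no $i(\alpha,\beta_j)$ is divisible by a prime $p\le\max(2,t)$.
\end{theorem}

A formula for $\kappa$ is given in (\ref{eq:kappa}). In the following case it is particularly simple.

\begin{corollary}\label{cor:explicit}
Suppose that $\alpha_0$ is a nonseparating simple closed curve, and that the $\beta_j$ are disjoint and have connected complement. Then
\[
\pi_X(L)\sim\frac{1-2^{-(6g-6)}}{1-2^{-2g}}\;\zeta(6g-6)\;\frac{s_X(L,\alpha_0)}{(\log L)^t}.
\]
\end{corollary}

Both statements follow from a theorem about arbitrary affine forms in the weights of a train track.

\begin{theorem}[Linear Forms in Primes on an Orbit]\label{thm:forms}
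Let $\Psi=(\psi_1,\dots,\psi_t)$ have finite complexity, and let $\Omega\subset V(\tau)$ be a bounded Jordan measurable set on which all $\dot\psi_j$ are positive. Then the number of $n\in N\Omega\cap\Z^d$ of type $\alpha_0$ for which every $\psi_j(n)$ is prime equals
\[
\Big(c(\alpha_0)\vol(\Omega)\prod_p\sigma_p+o(1)\Big)\frac{N^d}{(\log N)^t}.
\]
For odd $p$,
\[
\sigma_p=\Big(1-\frac1p\Big)^{-t}\;\frac{|\{a\in\F_p^d\setminus\{0\}:\ \psi_1(a)\cdots\psi_t(a)\ne0\}|}{p^d-1}.
\]
The factor $\sigma_2$ is $2^t$ times the asymptotic proportion, among the points of type $\alpha_0$ in $V(\tau)$, of those at which every $\psi_j$ is odd. This proportion exists, and it is positive as soon as $V(\tau)$ contains one such point.
\end{theorem}

The proof gives no rate of convergence.

\subsection{Organization of the paper.}

In \S\ref{sec:outline} we collect the background, state two propositions, and deduce the results above from them. Proposition~\ref{prop:bilinear}, the main step, replaces the primes by a periodic function. It is proved in \S\ref{sec:bilinear}. Proposition~\ref{prop:local} describes the distribution of an orbit in residue classes. It is proved in \S\ref{sec:congruence}, with the help of an algebraic lemma from the appendix.

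\section{Outline of Proof.}\label{sec:outline}

\subsection{Notation and background.}

\head{Period coordinates.}
Let $\cQ$ be the moduli space of holomorphic quadratic differentials of genus $g$ with simple zeros and arbitrary area. Each of them has an orienting double cover $(\hat S,\omega)$, with zero set $\Sigma$. The odd part $H$ of $H^1(\hat S,\Sigma;\R)$ coincides with the odd part of $H^1(\hat S;\R)$ and has dimension $d$. Let $H_\Z\subset H$ be the lattice of classes that are integral on paths joining zeros.

Let $\tQ$ be a connected component of the space of such covers together with an isomorphism $H_\Z\cong\Z^d$. The real and imaginary parts of $[\omega]$ give a local homeomorphism
\[
(x,y):\tQ\to\R^d\times\R^d.
\]
We have $\cQ=\tQ/\Gamma$, where the monodromy group $\Gamma\subset\GL_d(\Z)$ acts properly discontinuously, by $(x,y)\mapsto(\gamma x,\gamma y)$ in coordinates. The group $\GL_2^+(\R)$ acts linearly on the pair $(x,y)$ and commutes with $\Gamma$.

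The area equals $\langle x,y\rangle$, where $\langle\cdot,\cdot\rangle$ is half the intersection form of $\hat S$. This form is $\Gamma$-invariant. It is unimodular over $\Z[1/2]$, because over this ring the odd part is an orthogonal summand of $H^1(\hat S)$. The measure $dx\,dy$ descends to an $\SL_2(\R)$-invariant measure $\mu$ on $\cQ$, and sets of bounded area have finite measure \cite{Ma1,Ve}.

\head{Leaves.}
A \emph{leaf} is a connected component of a fiber of $y$. The horizontal foliation is constant along a leaf. It is a multicurve if and only if $y(q)\in\Z^d$, and its weights are then the heights of the horizontal cylinders. The same holds for $x$ and the vertical foliation. The area of $q$ is the intersection number of its two foliations.

Call $\lambda\in\ML$ \emph{generic} if it is uniquely ergodic, has only three-pronged singularities, and has no saddle connections. Almost every $\lambda$ is generic \cite{Ma1}. We call $q$ generic if its horizontal foliation is. For generic $\lambda$ and $\beta\notin\R_{\ge0}\lambda$ there is a unique marked differential $q(\beta,\lambda)$ with vertical foliation $\beta$ and horizontal foliation $\lambda$ \cite{GM}, and its zeros are simple. We use the following form of Thurston's shear coordinates \cite{Th}; see \cite{Mi2} and \cite{MW}.

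\begin{theorem}\label{thm:leaf}
Let $q\in\tQ$ have generic horizontal foliation $\lambda$. Then the leaf of $q$ is parametrized by $\beta\mapsto q(\beta,\lambda)$, and $\beta\mapsto x(q(\beta,\lambda))$ is a homeomorphism from $\ML\setminus\R_{\ge0}\lambda$ onto the half-space $\{v:\langle v,y(q)\rangle>0\}$. In particular, $x$ is injective on this leaf.
\end{theorem}

\head{Boxes.}
A \emph{box} is a relatively compact open set $U\subset\tQ$ that $(x,y)$ maps homeomorphically onto a product $U_x\times U_y$ of convex sets. If two boxes $U$ and $U'$ meet, then
\begin{equation}\label{eq:boxes}
U\cap U'\ \text{ is a box with coordinates }\ (U_x\cap U'_x)\times(U_y\cap U'_y).
\end{equation}
Indeed, two sections of $(x,y)$ over a connected set coincide if they agree at one point.

For $q$ with $y(q)\in\Z^d$, let $f(q)$ be $1$ if the horizontal multicurve has type $\alpha_0$, and $0$ otherwise. The function $f$ is $\Gamma$-invariant and constant along leaves. For a box $U$, a real $N>0$ and $n\in NU_y\cap\Z^d$, we put
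\[
f_{U,N}(n)=f(Nq),\qquad\text{where } q\in U \text{ is any point with } y(q)=n/N.
\]

\head{Train tracks.}
Fix a positive tangential measure on $\tau$ satisfying the strict triangle inequalities \cite{PH}. Given $\lambda\in V(\tau)$, replace each branch by a rectangle whose height is its weight and whose length is its tangential measure, and collapse each complementary triangle to a tripod. The result is a differential $s(\lambda)$ with simple zeros and horizontal foliation $\lambda$. The arcs dual to the branches generate the relative homology, and their imaginary periods are the weights. We may therefore choose $\tQ$ so that $s:V(\tau)\to\tQ$ is continuous, $x\circ s$ is constant, and $y(s(\lambda))=\lambda$.

Each function $i(\cdot,\beta_j)$ is piecewise linear on $V(\tau)$, with finitely many pieces.

\begin{lemma}\label{lem:forms}
Let $C\subset V(\tau)$ be a cone with nonempty interior on which each $i(\cdot,\beta_j)$ equals a linear form $\psi_j$. Then the $\psi_j$ are integral, pairwise non-proportional, and nonzero modulo every odd prime. If the $\beta_j$ are disjoint, the $\psi_j$ are linearly independent modulo every odd prime.
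\end{lemma}

\head{Proof.}
The lattice points of $C$ generate $\Z^d$, so the $\psi_j$ are integral. Choose a generic $\lambda$ in the interior of $C$. For a multicurve $\beta$, let $v_\beta$ be the $x$-coordinate of the point $q(\beta,\lambda)$ in the leaf of $s(\lambda)$. If $\lambda'$ is close to $\lambda$, the nearby point with coordinates $(v_\beta,\lambda')$ lies in the leaf of $s(\lambda')$ and has vertical foliation $\beta$. Computing its area gives
\[
i(\lambda',\beta)=\langle v_\beta,\lambda'\rangle .
\]
So $\psi_j=\langle v_{\beta_j},\cdot\rangle$, and these forms are non-proportional by Theorem~\ref{thm:leaf}. The vector $v_\beta$ is integral, and it is divisible by $p$ only if all the weights of $\beta$ are. For odd $p$ the same holds for the form $\langle v_\beta,\cdot\rangle$. We apply this to $\beta=\beta_j$ and, in the disjoint case, to $\beta=\sum a_j\beta_j$, whose form is $\sum a_j\psi_j$.
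\qed

\subsection{Linear forms in primes.}

Let $\Lambda$ be the von Mangoldt function, extended by zero to the nonpositive integers. For $w\ge2$ let $P=\prod_{p\le w}p$, and let $\Lambda_w$ be $P/\varphi(P)$ times the indicator function of the integers prime to $P$. For a system $\Phi=(\phi_1,\dots,\phi_k)$ put
\[
\Lambda_\Phi=\prod_j\Lambda\circ\phi_j,\qquad \Lambda_{\Phi,w}=\prod_j\Lambda_w\circ\phi_j,
\]
\[
b_p(\Phi)=\Big(1-\frac1p\Big)^{-k}\,p^{-d}\,|\{a\in\F_p^d:\ \phi_1(a)\cdots\phi_k(a)\neq0\}| .
\]
If the $\dot\phi_j$ are nonzero modulo $p$, then $b_p=1+O_k(p^{-1})$. If they are also pairwise independent modulo $p$, then $b_p=1+O_k(p^{-2})$, by inclusion-exclusion. In particular $\sigma_p=1+O(p^{-2})$ in Theorem~\ref{thm:forms}.

We need the theorem of Green, Tao and Ziegler for slowly growing coefficients, which is due to Bienvenu \cite{Bi}.

\begin{theorem}[Bienvenu]\label{thm:bienvenu}
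Fix $d,k,A,B$. Let $\Phi$ be a system of $k$ forms of finite complexity whose coefficients are at most $(\log N)^B$ in absolute value. Let $K\subset[-N,N]^d$ be a convex set on which the forms are positive. Then, uniformly in $\Phi$ and $K$,
\[
\sum_{n\in K\cap\Z^d}\Lambda_\Phi(n)=(1+o(1))\vol(K)\prod_pb_p(\Phi)+O\Big(\frac{N^d}{(\log N)^A}\Big).
\]
\end{theorem}

\head{Remark.}
In \cite{Bi} the last term is absent, and it is assumed that all $b_p\ne0$ and that $\vol(K)\gg N^d(\log N)^{-A'}$, with $A'$ arbitrary. The other cases are trivial. For smaller $K$ both sides are absorbed in the last term. If $b_p=0$, then at every contributing point one of the forms is a power of $p$, and there are $O(N^{d-1}\log N)$ such points.

\subsection{The two main estimates.}

The first estimate says that an orbit cannot distinguish the primes from the integers without small prime factors.

\begin{proposition}[Bilinear Estimate]\label{prop:bilinear}
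Let $\Psi$ have finite complexity, and let $q_0\in\tQ$ be generic with $\dot\psi_j(y(q_0))>0$ for all $j$. Then every sufficiently small box $U$ containing $q_0$ satisfies
\[
\lim_{w\to\infty}\ \limsup_{N\to\infty}\ \frac1{N^d}\Big|\sum_{n\in NU_y\cap\Z^d}f_{U,N}(n)\big(\Lambda_\Psi(n)-\Lambda_{\Psi,w}(n)\big)\Big|=0 .
\]
\end{proposition}

To prove this we run the Teichm\"uller flow for a time of order $\log\log N$. This writes most points as $n=\gamma m$, where $\gamma\in\Gamma$ is a small matrix and the type depends only on $m$. The Cauchy-Schwarz inequality in $m$ removes the type, and leaves correlations of primes along $\gamma m$ and $\gamma'm$.

The decomposition into flow boxes is the technique of Margulis \cite{Mar}. It rests on the product structure and uniform expansion of the invariant measure, used for counting in Teichm\"uller space in \cite{ABEM}. The bilinear argument is of the kind used by K\'atai \cite{Ka} and Bourgain, Sarnak and Ziegler \cite{BSZ} for multiplicative functions, and by Bourgain and Kontorovich \cite{BK} for orbits of matrix semigroups.

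The second estimate evaluates the periodic sum that remains. We regard residue classes as subsets of $\widehat\Z^d=\prod_p\Z_p^d$.

\begin{proposition}[Local Densities]\label{prop:local}
There is a probability measure $\nu$ on $\widehat\Z^d$ with the following properties.
\begin{itemize}
\item[{\rm(a)}] For every box $U$ and every residue class $R\subset\Z^d$,
\[
\lim_{N\to\infty}\frac1{N^d}\sum_{n\in NU_y\cap R}f_{U,N}(n)=c(\alpha_0)\vol(U_y)\,\nu(R).
\]
\item[{\rm(b)}] If $f(q)=1$, then $y(q)$ lies in the support of $\nu$.
\item[{\rm(c)}] We have $\nu=\prod_p\nu_p$, where for odd $p$ the measure $\nu_p$ is the normalized Haar measure on $\Z_p^d\setminus p\Z_p^d$.
\end{itemize}
\end{proposition}

\subsection{Counting.}

\head{Proof of Theorem~\ref{thm:forms}.}
Let $\lambda$ be a generic point in the interior of $\Omega$. Every small cube $B$ around $\lambda$ equals $U_y$ for a small box $U\supset s(B)$, and $f_{U,N}$ is then the indicator function of the points of type $\alpha_0$ in $NB$. By parts (a) and (c) of Proposition~\ref{prop:local},
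\[
\lim_{N\to\infty}\frac1{N^d}\sum_{n\in NB}f_{U,N}(n)\Lambda_{\Psi,w}(n)=c(\alpha_0)\vol(B)\prod_{p\le w}\sigma_p ,
\]
where $\sigma_2=2^t\nu(\text{all }\psi_j\text{ are odd})$. The assertions about $\sigma_2$ follow from (a) and (b). Letting $w\to\infty$ and using Proposition~\ref{prop:bilinear}, we obtain
\begin{equation}\label{eq:weighted}
\lim_{N\to\infty}\frac1{N^d}\sum_{\substack{n\in NB\\ n\text{ of type }\alpha_0}}\Lambda_\Psi(n)=c(\alpha_0)\vol(B)\prod_p\sigma_p .
\end{equation}

By the Vitali covering theorem, finitely many disjoint such cubes fill $\Omega$ up to a Jordan measurable set of volume less than $\delta$. This remainder is covered by finitely many cubes of total volume less than $2\delta$. By Theorem~\ref{thm:bienvenu}, the sum of $\Lambda_\Psi$ over all lattice points of its dilate is $O(\delta N^d)$. Hence (\ref{eq:weighted}) holds with $\Omega$ in place of $B$.

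It remains to remove the weights. For any $\epsilon\in(0,1/2)$, there are $O(N^{d-\epsilon})$ points at which some $|\psi_j(n)|$ is a proper prime power or is less than $N^{1-\epsilon}$. At all other contributing points $\Lambda_\Psi(n)=(1+O(\epsilon))(\log N)^t$.
\qed

\head{Proof of Theorem~\ref{thm:main}.}
The group $\Mod$ acts minimally on the compact space of projective laminations \cite{FLP}, so finitely many translates of $V(\tau)$ cover $\ML\setminus\{0\}$. We can therefore cover $\ML\setminus\{0\}$ by finitely many polyhedral cones $C_k$ with nonempty interior, each contained in a train track chart, on which all $i(\cdot,\beta_j)$ are linear. By Lemma~\ref{lem:forms} the resulting systems have finite complexity. Write $\sigma_{p,k}$ for their local factors.

Let $\Omega_k$ be the part of $C_k\setminus\bigcup_{l<k}C_l$ where $\ell_X\le1$ and all $i(\cdot,\beta_j)$ are positive. These sets are bounded and Jordan measurable. Theorem~\ref{thm:forms} gives the asymptotic formula, with
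\begin{equation}\label{eq:kappa}
\kappa=c(\alpha_0)\sum_k\vol(\Omega_k)\prod_p\sigma_{p,k}.
\end{equation}

Suppose that $\alpha$ is as in the statement, and say $\alpha\in C_k$. Since $\alpha$ is primitive, it shows that $\sigma_{p,k}>0$ for all $p\le\max(2,t)$. For larger $p$ the forms are nonzero modulo $p$ by Lemma~\ref{lem:forms}, and $t<p$ hyperplanes cannot cover $\F_p^d$. So $\prod_p\sigma_{p,k}>0$. Applying Theorem~\ref{thm:forms} to a small cube inside $C_k\cap\{\ell_X\le1\}$, we get $\kappa>0$.

If there is no such $\alpha$, then for each multicurve counted by $\pi_X(L)$ some $i(\alpha,\beta_j)$ equals a prime $p\le\max(2,t)$. These multicurves lie on finitely many affine hyperplanes in each $C_k$. Hence $\pi_X(L)=O(L^{d-1})$ and $\kappa=0$.
\qed

\head{Proof of Corollary~\ref{cor:explicit}.}
For odd $p$ the forms are independent modulo $p$ by Lemma~\ref{lem:forms}, so $\sigma_{p,k}=(1-p^{-d})^{-1}$.

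The parity of $i(\alpha,\beta_j)$ is the intersection product in $H_1(S;\Z/2)$. The orbit of a curve under a finite index subgroup of $\Mod$ equidistributes towards a multiple of the Thurston measure \cite{ES}. Apply this to the level two subgroup, whose orbits on nonseparating curves are permuted transitively by $\Mod$. It follows that in each $C_k$ the class of $\alpha$ is equidistributed over the $2^{2g}-1$ nonzero classes. The $\beta_j$ are independent modulo $2$, so $2^{2g-t}$ of these classes meet all of them oddly. Thus $\sigma_{2,k}=(1-2^{-2g})^{-1}$. Now use (\ref{eq:kappa}) and Theorem~\ref{thm:mirz}.
\qed

\section{The Bilinear Estimate.}\label{sec:bilinear}

In this section we prove Proposition~\ref{prop:bilinear}. We take $U$ so small that the $\dot\psi_j$ are positive on the closure of $U_y$ and that Lemma~\ref{lem:rows} below holds. We take $w$ so large that the $\dot\psi_j$ are nonzero and pairwise independent modulo every prime $p>w$. Put
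\[
T=(\log N)^t,\qquad M=N/T,\qquad \Delta=\Lambda_\Psi-\Lambda_{\Psi,w}.
\]
Let $a_T\in\SL_2(\R)$ act by $(x,y)\mapsto(x/T,Ty)$. Implied constants never depend on $w$ or $N$, but $N$ is always large in terms of $w$.

\subsection{Recovering a matrix from one row.}

The matrices $\gamma$ that we meet form a very sparse subset of $\GL_d(\Z)$. The next lemma allows us to control them by counting the integer covectors $\dot\psi_j\circ\gamma$.

\begin{lemma}\label{lem:rows}
If $U\ni q_0$ is small enough, there is a constant $k_0$ with the following property. For every generic $q\in\tQ$, every $j$ and every covector $r$, there are at most $k_0$ elements $\gamma\in\Gamma$ such that the leaf of $\gamma q$ meets $U$ and $\dot\psi_j\circ\gamma=r$.
\end{lemma}

\head{Proof.}
Write $\dot\psi_j=\langle v_j,\cdot\rangle$. Since $\langle v_j,y(q_0)\rangle>0$, Theorem~\ref{thm:leaf} shows that the segment from $x(q_0)$ to $v_j$ lifts to the leaf of $q_0$. A neighborhood of this segment in $\R^d\times\R^d$ then lifts to $\tQ$. So if $U$ is small, there is a compact set $F\subset\tQ$ such that, for each $j$, every leaf through $U$ contains a point of $F$ with $x=v_j$.

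Let $\gamma$ and $\gamma'$ be as in the statement, and let $z,z'\in F$ be such points on the leaves of $\gamma q$ and $\gamma'q$. The equality $\dot\psi_j\circ\gamma=\dot\psi_j\circ\gamma'$ means that $\gamma^{-1}v_j=\gamma'^{-1}v_j$. Thus $\gamma^{-1}z$ and $\gamma'^{-1}z'$ lie on the leaf of $q$ and have the same $x$-coordinate. They are equal by Theorem~\ref{thm:leaf}. Hence $\gamma'\gamma^{-1}F$ meets $F$, which leaves finitely many possibilities for $\gamma'\gamma^{-1}$.
\qed

\subsection{Flow boxes.}

Fix $\epsilon>0$. The group $\Gamma$ acts freely on an open set of full measure. The map $U\to\cQ$ has bounded multiplicity, $a_T$ preserves area and $\mu$, and sets of bounded area have finite measure. We can therefore choose finitely many boxes $W^1,\dots,W^l$ such that all the translates $\gamma W^i$ are disjoint and such that, for every $T$, they cover all but a proportion $\epsilon$ of $a_TU$.

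Let $W$ be one of these boxes; we omit the index $i$ when possible. Let $\cG$ be the set of $\gamma\in\Gamma$ for which $\gamma W$ meets $a_TU$. For $\gamma\in\cG$ put
\[
\theta_\gamma=\frac{\vol(U_x\cap T\gamma W_x)}{\vol(U_x)}\le 1,\qquad K_\gamma=MW_y\cap\gamma^{-1}(NU_y).
\]
The sets $K_\gamma$ are convex. Let $e(y)\in[0,1]$ be the proportion of $x\in U_x$ for which $a_T(x,y)$ lies in none of the $\gamma W^i$. Then $\int e\le\epsilon\vol(U_y)$. By (\ref{eq:boxes}), for all $n\in NU_y$,
\begin{equation}\label{eq:partition}
1=e(n/N)+\sum_i\sum_{\gamma\in\cG}\theta_\gamma\,1_{K_\gamma}(\gamma^{-1}n).
\end{equation}

Let $\gamma\in\cG$ and $m\in K_\gamma$. Again by (\ref{eq:boxes}), there are $q\in U$ and $q'\in W$ with
\begin{equation}\label{eq:link}
a_Tq=\gamma q',\qquad y(q')=m/M,\qquad y(q)=\gamma m/N .
\end{equation}
The points $Nq$ and $\gamma(Mq')$ differ by a rescaling of $x$, so they lie on one leaf. Therefore
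\begin{equation}\label{eq:type}
f_{U,N}(\gamma m)=f_{W,M}(m)\qquad\text{for } m\in K_\gamma\cap\Z^d .
\end{equation}

From now on implied constants may depend on $\Psi$, $U$ and $W$. For real $m\in MW_y$ let $\cG(m)=\{\gamma\in\cG:\ m\in K_\gamma\}$.

\begin{lemma}\label{lem:count}
\begin{itemize}
\item[{\rm(a)}] Every $\gamma\in\cG$ satisfies $\|\gamma\|\ll T$. In particular $|\cG|\ll T^{d^2}$.
\item[{\rm(b)}] For almost every $m$ and every $j$, the map $\gamma\mapsto\dot\psi_j\circ\gamma$ is at most $k_0$-to-one on $\cG(m)$. In particular $|\cG(m)|\ll T^d$.
\end{itemize}
\end{lemma}

\head{Proof.}
On a compact subset of $\tQ$, a lifted saddle connection of length $\ell$ defines an integer covector of norm $O(\ell)$. Let $a_Tq=\gamma q'$ with $q\in U$ and $q'\in W$. The saddle connections of bounded length on $q$ give a spanning set of integer covectors $r$ of bounded norm. On $a_Tq$ they have length $O(T)$. So each $r\circ\gamma$ is the covector of a saddle connection of length $O(T)$ on $q'$. This proves (a).

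For almost every $m$, a point $q''\in W$ with $y(q'')=m/M$ is generic. By (\ref{eq:link}), the leaf of $\gamma a_T^{-1}q''$ meets $U$ for every $\gamma\in\cG(m)$. So (b) follows from Lemma~\ref{lem:rows} and (a).
\qed

\subsection{Correlations.}

For $\gamma,\gamma'\in\cG$ define
\[
I(\gamma,\gamma')=\sum_{m\in K_\gamma\cap K_{\gamma'}\cap\Z^d}\Delta(\gamma m)\,\Delta(\gamma'm).
\]

\begin{lemma}\label{lem:corr}
For $N$ large in terms of $w$,
\[
\sum_{\gamma,\gamma'\in\cG}|I(\gamma,\gamma')|\ll\frac{(\log w)^{2t}}{w}\,M^dT^{2d}.
\]
\end{lemma}

\head{Proof.}
Write $r_j=\dot\psi_j\circ\gamma$, $r'_k=\dot\psi_k\circ\gamma'$ and $K=K_\gamma\cap K_{\gamma'}$. Let $D_{jk}$ be the greatest common divisor of the $2\times2$ minors of the pair $(r_j,r'_k)$, so that $D_{jk}\ll T^2$. Call $(\gamma,\gamma')$ \emph{degenerate} if some $D_{jk}$ is zero.

By Lemma~\ref{lem:count}(a) the number of pairs is at most a fixed power of $\log N$. We may therefore neglect an error of $O(M^d(\log N)^{-A})$ for each pair, with $A$ large. We will also use that, for any function $G$,
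\begin{equation}\label{eq:fubini}
\sum_{\gamma,\gamma'\in\cG}\vol(K)\,G(\gamma,\gamma')=\int_{MW_y}\ \sum_{\gamma,\gamma'\in\cG(m)}G(\gamma,\gamma')\,dm .
\end{equation}

\emph{Degenerate pairs.} We use the trivial bound $|I|\ll(\log N)^{2t}(\vol(K)+M^{d-1})$. Only $O(T)$ integer covectors of norm $O(T)$ are proportional to a given $r'_k$. By Lemma~\ref{lem:count}, $\cG(m)$ contains $O(T^{d+1})$ degenerate pairs for almost every $m$. By (\ref{eq:fubini}) their total contribution is $O(M^dT^{d+3})$, which is $o(M^dT^{2d})$ because $d\ge6$.

\emph{One nondegenerate pair.} The system $\Phi=(\Psi\circ\gamma,\Psi\circ\gamma')$ has finite complexity and coefficients $O(T)$, and it is positive on $K$. Let $b\ll(\log w)^{2t}$ be the mean value of the periodic function $\Lambda_{\Phi,w}$. Put
\[
\rho_1=\prod_{p>w}b_p(\Psi),\qquad\rho_2=\prod_{p>w}b_p(\Phi).
\]
Expand $I$ into four sums, split each into residue classes modulo $P$, and apply Theorem~\ref{thm:bienvenu} in each class. On such a class the factors $\Lambda_w$ are constant, and the local factors at primes $p>w$ are unchanged. Also $b_p(\Psi\circ\gamma)=b_p(\Psi)$, since $\gamma$ is unimodular. Up to a negligible error we get
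\[
I(\gamma,\gamma')=b\vol(K)\big((1+o(1))\rho_2-(2+o(1))\rho_1+1\big).
\]

We have $\rho_1=1+O(1/w)$. For $p>w$ we have $|b_p(\Phi)-1|\le C/p$ with $C=C(t)$, and $b_p(\Phi)=1+O(p^{-2})$ unless $p$ divides some $D_{jk}$. Put
\[
\Theta_{jk}=\prod_{p>w,\ p\mid D_{jk}}\Big(1+\frac Cp\Big),\qquad\Theta=\prod_{j,k}\Theta_{jk}.
\]
Then $|\rho_2-1|\le(1+O(1/w))\Theta-1$. So for large $N$, up to a negligible error,
\begin{equation}\label{eq:onepair}
|I(\gamma,\gamma')|\ll(\log w)^{2t}\vol(K)\Big(\frac1w+\Theta-1\Big).
\end{equation}

\emph{The average of $\Theta-1$.} Since $\Theta\le\max\Theta_{jk}^{t^2}$, expanding the product gives
\[
\Theta-1\le\sum_{j,k}\big(\Theta_{jk}^{t^2}-1\big)\ll\sum_{j,k}\ \sum_{h\mid D_{jk}}h^{-1/2},
\]
where $h>1$ runs over squarefree integers whose prime factors all exceed $w$. By the divisor bound, the terms with $h>T$ contribute $O(T^{-1/4})$, which is at most $1/w$ for large $N$.

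Now let $w<h\le T$, and fix $\gamma'$. The covector $r'_k$ is nonzero modulo each prime factor of $h$. So $h\mid D_{jk}$ forces $r_j$ to be a multiple of $r'_k$ modulo $h$, which leaves $O(h(T/h)^d)$ possibilities for $r_j$. By Lemma~\ref{lem:count}(b), for almost every $m$ the sum of $\Theta-1$ over the nondegenerate pairs in $\cG(m)$ is
\[
\ll T^{2d}\Big(\frac1w+\sum_{h>w}h^{1/2-d}\Big)\ll\frac{T^{2d}}w .
\]
The lemma now follows from (\ref{eq:onepair}) and (\ref{eq:fubini}).
\qed

\subsection{Proof of Proposition~\ref{prop:bilinear}.}

By (\ref{eq:partition}) and (\ref{eq:type}), the sum to be estimated is $S_0+S_1+\dots+S_l$, where
\[
S_0=\sum_ne(n/N)f_{U,N}(n)\Delta(n),\qquad
S_i=\sum_{m\in MW^i_y}f_{W^i,M}(m)\sum_{\gamma\in\cG(m)}\theta_\gamma\Delta(\gamma m).
\]

We have $|S_0|\le\sum_ne(n/N)(\Lambda_\Psi(n)+\Lambda_{\Psi,w}(n))$. By (\ref{eq:partition}), $e(n/N)$ is a linear combination of the indicator functions of the convex sets $NU_y$ and $\gamma K_\gamma$. Their number is at most a power of $\log N$, and $\sum_{i,\gamma}\theta_\gamma\vol(\gamma K_\gamma)\le\vol(NU_y)$. Applying Theorem~\ref{thm:bienvenu} to each of them, we get
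\[
\sum_ne(n/N)\Lambda_\Psi(n)=N^d\prod_pb_p(\Psi)\int e+o(N^d).
\]
The same holds for the periodic function $\Lambda_{\Psi,w}$, with the product taken over $p\le w$. Hence $\limsup_NN^{-d}|S_0|\le C_1\epsilon$, where $C_1$ depends only on $\Psi$ and $U$.

For $i\ge1$, the Cauchy-Schwarz inequality and Lemma~\ref{lem:corr} give
\[
|S_i|^2\ll M^d\sum_{\gamma,\gamma'\in\cG}|I(\gamma,\gamma')|\ll\frac{(\log w)^{2t}}wN^{2d}.
\]
So the upper limit in the proposition is at most $C_1\epsilon+C_2(\epsilon)(\log w)^tw^{-1/2}$. We let $w\to\infty$, and then $\epsilon\to0$.
\qed

\section{Residue Classes.}\label{sec:congruence}

In this section we prove Proposition~\ref{prop:local}.

\subsection{Equidistribution.}

We carry out on a finite cover the ergodicity argument of Masur \cite{Ma2} and Mirzakhani \cite{Mi1}, in the form used for square-tiled surfaces in \cite{DGZZ}.

\begin{lemma}\label{lem:mautner}
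Let $Y$ be a finite $\Gamma$-set. Let $u:\tQ\times Y\to[0,1]$ be measurable and $\Gamma$-invariant, and suppose that it is independent of $x$ in every box. Then $u(\cdot,R)$ is almost everywhere constant for each $R\in Y$.
\end{lemma}

\head{Proof.}
On the part of $(\tQ\times Y)/\Gamma$ where the area is at most a given constant, $u$ is an $L^2$ function invariant under the unipotent flow $(x,y)\mapsto(x+sy,y)$. By the Mautner phenomenon \cite{Zi} it is $\SL_2(\R)$-invariant. Rotating by $\pi/2$, we see that $u$ is also independent of $y$ in every box. So it is locally constant, and $\tQ$ is connected.
\qed

A \emph{cylinder type} $Z\subset\cQ$ consists of all horizontally periodic differentials with a given separatrix diagram and given integer heights. It is parametrized by the lengths of the horizontal saddle connections and the twists of the cylinders. These parameters range over a convex set, and varying them does not change $y$. So the values of $y$ on the lifts of $Z$ form a single orbit $\Gamma\xi_Z\subset\Z^d$. The indicator function $f^Z$ of $Z$ is constant along leaves, and $f$ is the sum of finitely many functions $f^Z$.

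\begin{lemma}\label{lem:equi}
For each $Z$ there is $c_Z>0$ with the following property. Let $h\ge1$, let $O$ be the image of $\Gamma\xi_Z$ in $(\Z/h)^d$, and let $R\in O$. Then for every box $U$,
\[
\lim_{N\to\infty}\frac1{N^d}\sum_{n\in NU_y\cap R}f^Z_{U,N}(n)=\frac{c_Z}{|O|}\vol(U_y).
\]
\end{lemma}

\head{Proof.}
Every sequence of values of $N$ has a subsequence along which the measures $N^{-d}\sum_{n\in R}f^Z_{U,N}(n)\delta_{n/N}$ converge weakly, for all $R\in O$ and all boxes in a countable cover of $\tQ$. The limits are bounded by Lebesgue measure, and by (\ref{eq:boxes}) they agree on overlaps. So convergence holds in every box, and the densities define a function $u$ on $\tQ\times O$ as in Lemma~\ref{lem:mautner}. Since $\Gamma$ is transitive on $O$, this function is a constant $c/|O|$. We must show that $c$ is positive and does not depend on the subsequence.

Consider the square-tiled surfaces in $\cQ$, that is, the points with $x,y\in\Z^d$, of area at most $N^2$. Their number is asymptotic to $\mu_1N^{2d}$, where $\mu_1=\mu(\text{area}\le1)$; see \cite{EO,DGZZ}. Exhaust $\{\text{area}<1\}$, up to a null set, by disjoint embedded boxes. Along our subsequence, at least $(c\mu_1-o(1))N^{2d}$ of these surfaces lie in $Z$, and at least $((1-c)\mu_1-o(1))N^{2d}$ lie outside $Z$. So the number in $Z$ is $(c\mu_1+o(1))N^{2d}$.

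On the other hand, a point of $Z$ is square-tiled when its lengths and twists are integers. We may take each twist between zero and the circumference of its cylinder. The area is a linear function of the lengths with positive coefficients. Up to the finite symmetry group of the diagram, we are therefore counting the lattice points in the dilate by $N^2$ of a fixed bounded rational polytope of dimension $d$. This number is asymptotic to a positive multiple of $N^{2d}$, which determines $c$.
\qed

\subsection{Monodromy at odd primes.}

Let $y(q)\in\Z^d$. A horizontal cylinder $C$ of $q$ defines a class $\xi_C\in\Z^d$, which counts the signed crossings of a path with the lifts of the core curve. Then $y(q)=\sum_C\operatorname{height}(C)\,\xi_C$, and the circumference of $C$ is $\langle x(q),\xi_C\rangle$. Evaluating on saddle connections that cross a single cylinder, we see that the classes $\xi_C$ of $q$ are linearly independent modulo every prime.

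Let $\Xi\subset\Z^d$ be the set of all these classes, for all such $q\in\tQ$. Put
\[
E_\xi(s)\,v=v+s\langle v,\xi\rangle\,\xi .
\]
Given an odd prime $p$, call two vectors \emph{adjacent} if their pairing is nonzero modulo $p$.

\begin{lemma}\label{lem:xi}
The set $\Xi$ generates $\Z^d$, and $E_\xi(1)\in\Gamma$ for all $\xi\in\Xi$. For every odd prime, the adjacency graph on $\Xi$ is connected.
\end{lemma}

\head{Proof.}
Every lattice point of the open cone $y(\tQ)$ is a sum of elements of $\Xi$, so $\Xi$ generates $\Z^d$.

Twisting $C$ moves $q$ along the path $x+s\xi_C$ in its leaf, and we return to the same point of $\cQ$ at $s=\langle x,\xi_C\rangle$. This holds for all $x$ near $x(q)$. As $\Gamma$ is countable, one of its elements agrees with $E_{\xi_C}(1)$ on a set of $x$ of positive measure, and hence everywhere.

For the last assertion take a pants decomposition of $S$. Replace each pair of pants by a planar theta graph with edges of length $1$, and each curve by a cylinder of circumference $2$ and height $1$, with integer twists. We get a square-tiled surface in $\cQ$ in which every vertex is a zero. So its vertical cylinders have width $1$, and their classes lie in $\Xi$, as one sees after a rotation by $\pi/2$. The pairing of a vertical class with a horizontal class is, up to sign, the number of squares the two cylinders share, which is $0$, $1$ or $2$. Since the surface is connected, the horizontal classes $\xi_1,\dots,\xi_{3g-3}$ lie in one component of the graph.

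These classes span a Lagrangian subspace of $\F_p^d$. Suppose that $\xi\in\Xi$ is adjacent to none of them. Then it is a nonzero vector of this subspace. As $\Xi$ spans, $\xi$ is adjacent to some $\xi'\in\Xi$, and $\xi'$ must then be adjacent to some $\xi_i$.
\qed

\head{Proof of Proposition~\ref{prop:local}.}
Let $\overline\Gamma$ be the closure of $\Gamma$ in $\GL_d(\widehat\Z)$, and let $\nu_Z$ be the invariant probability measure on $\overline\Gamma\xi_Z$. Put $\nu=\sum c_Z\nu_Z/\sum c_Z$, where the sums are over the cylinder types that make up $f$. Lemma~\ref{lem:equi} gives (a) with the constant $\sum c_Z$. This constant is the density of the orbit in every train track chart, so it equals $c(\alpha_0)$. Part (b) holds because every $c_Z$ is positive.

For $\xi\in\Xi$, the closure of the cyclic group generated by $E_\xi(1)$ is $\{E_\xi(s):s\in\widehat\Z\}$. So $\overline\Gamma$ contains $\prod_{p>2}G_p$, where $G_p\subset\GL_d(\Z_p)$ is the closed group generated by the $E_\xi(s)$ with $\xi\in\Xi$ and $s\in\Z_p$. By Lemma~\ref{lem:xi} and Lemma~\ref{lem:trans} below, this product acts transitively on $\prod_{p>2}(\Z_p^d\setminus p\Z_p^d)$. It fixes the $2$-adic coordinate and preserves both $\nu$ and Haar measure. Finally, each $\xi_Z$ is a primitive vector, because $\alpha_0$ is primitive. This proves (c).
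\qed

\appendix

\section{Appendix: Groups Generated by Transvections.}

Let $p$ be odd, and let $\langle\cdot,\cdot\rangle$ be a unimodular alternating form on $\Z_p^d$. A vector is primitive if it is nonzero modulo $p$. Statements of the following kind are classical, and we include a proof for completeness.

\begin{lemma}\label{lem:trans}
Let $\Xi$ be a set of primitive vectors that spans $\Z_p^d$ and has connected adjacency graph. Then the group $G$ generated by the $E_\xi(s)$, with $\xi\in\Xi$ and $s\in\Z_p$, is transitive on primitive vectors.
\end{lemma}

\head{Proof.}
Let $O=G\,\Xi$. By conjugation, $E_a(s)\in G$ for all $a\in O$. If $a,b\in O$ are adjacent, the maps $E_a(s)$ and $E_b(s)$ generate $\SL_2(\Z_p)$ on the plane $\Z_pa+\Z_pb$. So all primitive vectors of this plane lie in $Ga$. It follows that $O$ is a single orbit, and that it is invariant under multiplication by units.

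We claim that, given $k\le3$ nonzero linear functionals $l_1,\dots,l_k$ on $\F_p^d$, some $c\in O$ lies in none of their kernels. We argue by induction on $k$. Consider the paths $c_0,\dots,c_m$ in $O$ such that $l_1,\dots,l_{k-1}$ are nonzero at $c_0$ and $l_k$ is nonzero at $c_m$. They exist, because each translate of $\Xi$ by $G$ is connected and spans. Take one with $m$ minimal, and suppose that $m\ge1$. Put $l=l_k$ if $m=1$, and $l=\langle\cdot,c_2\rangle$ otherwise. The functionals $l_1,\dots,l_{k-1},l$ are nonzero on the plane spanned by $c_0$ and $c_1$, which contains $p+1\ge4$ lines modulo $p$. A vector of this plane at which none of them vanishes lies in $O$ and starts a shorter path. So $m=0$, as claimed.

Now let $a,b\in O$ and $s\in\Z_p$, and suppose that $a+sb$ is primitive. We show that $a+sb\in O$. This is clear if $a$ and $b$ are adjacent. Otherwise, use the claim to choose $c\in O$ adjacent to $a$, $b$ and $a+sb$. Then $a+c\in O$. This vector is adjacent to $b$, so $a+c+sb\in O$. The latter is adjacent to $c$, so $a+sb\in O$.

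Finally, $\Xi$ contains a basis of $\Z_p^d$. Expand a primitive vector in this basis, start from a term with unit coefficient, and add the other terms one at a time. All the partial sums are primitive, so they lie in $O$.
\qed

\end{document}
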